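\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Eself}{\mathcal E_{\mathrm{self}}}
\newcommand{\Eint}{\mathcal E_{\mathrm{int}}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\norma}[1]{\lVert{#1}\rVert}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the upscaling of screw dislocations]{A short proof of the upscaling of screw dislocations with increasing tangential strain}
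\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucardesi, Morandotti, Scala, and Zucco computed the $\Gamma$-limit of the renormalized energy of a diverging number of screw dislocations in a Lipschitz domain, with external strains in $H^{-1/2}$. A short proof of their theorem is given, in the same generality. The strain is extended outside the material so that the boundary datum turns into a square integrable background charge. The lower bound then follows from one integration by parts in the whole plane. The upper bound is obtained by placing the dislocations at random.
\end{abstract}

\maketitle

\section{Introduction}

The plastic response of a crystal results from the collective behaviour of a very large number of dislocations (see \cite{HL}). This motivates the passage from energies that depend on individual defects to energies that depend on their density, as in \cite{GLP,MPS}. For screw dislocations confined by an external strain, this passage was carried out by Lucardesi, Morandotti, Scala, and Zucco \cite{LMSZ}. Our purpose is to give a simpler proof of their result.

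\smallskip

We work in the antiplane model of \cite{CG}. The cross section of the crystal is a bounded connected open set $\Om\subset\R^2$ with Lipschitz boundary, not necessarily simply connected, and the dislocations are $n$ distinct points of $\Om$. The tangential strain imposed on the boundary is a distribution $f^n\in H^{-1/2}(\partial\Om)$ with $\langle f^n,1\rangle_{\partial\Om}=2\pi n$. For $a\in\Om$ put $d(a)\coloneqq\dist(a,\partial\Om)$ and
\[
\phi_a(x)\coloneqq\log|x-a|,\qquad u_a\coloneqq\phi_a+w_a,
\]
where $w_a\in H^1(\Om)$, which also depends on $n$, is the solution with zero average of
\begin{equation}\label{wa}
\begin{cases}
\Delta w_a=0&\text{in $\Om$,}\\
\partial_\nu w_a=\frac1nf^n-\partial_\nu\phi_a&\text{on $\partial\Om$.}
\end{cases}
\end{equation}
Up to a rotation by $\pi/2$, the field $\nabla u_a$ is the strain due to a dislocation at $a$. Subtracting the divergent contribution of the cores from the elastic energy leaves the \emph{renormalized energy} (see \cite{BBH,LMSZconf})
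\begin{equation}\label{E0}
\mathcal E_0(a_1,\dots,a_n)\coloneqq\sum_{i=1}^n\Eself(a_i)+\sum_{i<j}\Eint(a_i,a_j),
\end{equation}
where
\begin{align*}
\Eself(a)&\coloneqq\pi\log d(a)+\frac12\int_{\Om\setminus B_{d(a)}(a)}|\nabla u_a|^2\,\de x+\frac12\int_{B_{d(a)}(a)}|\nabla w_a|^2\,\de x,\\
\Eint(a,b)&\coloneqq\int_\Om\nabla u_a\cdot\nabla u_b\,\de x.
\end{align*}
A configuration is identified with its \emph{empirical measure}
\begin{equation}\label{emp}
\mu^n=\frac1n\sum_{i=1}^n\delta_{a_i},\qquad a_1,\dots,a_n\in\Om\ \text{distinct},
\end{equation}
and the rescaled energy is defined on the set $\cP(\overline\Om)$ of probability measures on $\overline\Om$ by
\begin{equation}\label{Fn}
\cF^n(\mu^n)\coloneqq
\begin{cases}
n^{-2}\,\mathcal E_0(a_1,\dots,a_n)&\text{if $\mu^n$ is as in \eqref{emp},}\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}

Fix a regular bounded domain $B\supset\overline\Om$. The result we prove is \cite[Theorem~1.2]{LMSZ}.

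\begin{theorem}[Upscaling]\label{main}
For $n\in\mathbb N$, let $f^n\in H^{-1/2}(\partial\Om)$ satisfy $\langle f^n,1\rangle_{\partial\Om}=2\pi n$, and suppose that $\frac1nf^n\to f$ strongly in $H^{-1/2}(\partial\Om)$. Then the $\Gamma$-limit of $\cF^n$ for the weak-* topology of $\cP(\overline\Om)$ is
\begin{equation}\label{Finf}
\cF^\infty(\mu)\coloneqq
\begin{cases}
\displaystyle\frac12\int_\Om|\nabla U|^2\,\de x&\text{if $\mu\in H^{-1}(B)$,}\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
Here $U\in H^1(\Om)$ is a weak solution of $\Delta U=2\pi\mu$ in $\Om$ with $\partial_\nu U=f-2\pi\mu|_{\partial\Om}$ on $\partial\Om$, that is,
\begin{equation}\label{U}
\int_\Om\nabla U\cdot\nabla\psi\,\de x=\langle f,\psi\rangle_{\partial\Om}-2\pi\int_{\overline\Om}\psi\,\de\mu\qquad\text{for all $\psi\in C_c^\infty(\R^2)$.}
\end{equation}
\end{theorem}

\begin{remark}
The existence of $U$ is part of Lemma~\ref{density}. The test functions in \eqref{U} are dense in $H^1(\Om)$, so $\nabla U$ is unique. Moreover, $\psi\mapsto\int\psi\,\de\mu$ extends continuously to $H^1(\Om)$, and the choice $\psi=U$ gives
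\begin{equation}\label{energyid}
\int_\Om|\nabla U|^2\,\de x=\langle f,U\rangle_{\partial\Om}-2\pi\int_{\overline\Om}U\,\de\mu.
\end{equation}
\end{remark}

\begin{remark}
We refer throughout to the arXiv version of \cite{LMSZ}, where two formulas are printed differently. The interaction in \eqref{E0} is written there as a sum over $i\ne j$, but each pair is counted once in the computations of \cite[Section~2]{LMSZ}, so the functional is the same. The identity \eqref{energyid} appears there with a factor $2\pi$ in front of $\langle f,U\rangle_{\partial\Om}$. This is a misprint, since the identity must be unaffected by adding a constant to $U$.
\end{remark}

For completeness we also derive \cite[Corollaries~1.5 and~1.6]{LMSZ}.

\begin{corollary}\label{cor1}
Under the assumptions of Theorem~\ref{main}, $\cF^\infty$ has exactly one minimizer $\mu^\infty$. If $\mu^n$ minimizes $\cF^n$, or more generally if $\cF^n(\mu^n)-\inf\cF^n\to0$, then $\mu^n\wsto\mu^\infty$ and $\cF^n(\mu^n)\to\cF^\infty(\mu^\infty)$.
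\end{corollary}

\begin{corollary}\label{cor2}
If in addition $f\in L^1(\partial\Om)$ and $f\ge0$, then $\mu^\infty=\frac1{2\pi}f\,\cH^1|_{\partial\Om}$ and $\cF^\infty(\mu^\infty)=0$.
\end{corollary}

The case $f^n=nf$, with $f$ continuous, was first studied by Sandier and Soret \cite{SS} for Ginzburg--Landau vortices. The difficulty in Theorem~\ref{main} is that the dislocations may approach one another and the boundary at any rate, while the boundary and the datum are rough. In \cite{LMSZ} the energy is split into a harmonic part, two boundary terms, and a logarithmic interaction. The lower bound rests on six lemmas, which give coercivity, exclude atoms, and establish the convergence and the $H^1$ regularity of the logarithmic potentials. The limits are then recombined by means of interior and exterior normal traces. The upper bound uses a grid construction and estimates from \cite{MPS}.

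We do not split the energy, and none of these steps is needed. From \cite{LMSZ} we keep the idea of using the exterior of $\Om$, but we use it differently: we glue to the strain an exterior field with normal trace $\frac1nf^n$, which does not depend on the positions of the dislocations. The divergence of the glued field has no part on $\partial\Om$, and consists only of the point charges and an $L^2$ function. Each charge can then be spread over a circle of radius $1/n$, whether or not the circles meet one another or leave $\Om$, and the lower bound reduces to the weak lower semicontinuity of the $L^2$ norm.

The tools combined with this gluing are known. The exterior field is the standard lifting of a normal trace \cite[Chapter~I, \S2]{GR}. Spreading charges goes back to Onsager \cite{O} (see also \cite{RS}), and the computation in Lemma~\ref{smear} is the monotonicity argument of Petrache and Serfaty \cite[Lemma~2.3]{PS}, applied here to a field that need not be a gradient. Averaging over independent points is a familiar way to bound mean-field energies from above, see for instance \cite{GZ}. Lemma~\ref{density} uses the usual mollification along interior cones. We prove all of these in the form we need. Besides elementary properties of $\Gamma$-convergence, we take for granted only the basic theory of $H^1$ on Lipschitz domains: traces, extension, density of smooth functions, and the Poincar\'e inequality.

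In Section~\ref{sec2} we express $\cF^n$ through the glued field. Section~\ref{sec3} contains one lemma for each of the two $\Gamma$-convergence inequalities, and Section~\ref{sec4} concludes the proofs.

\subsection*{Notation}
We write $B_r(a)$ for the open disk of center $a$ and radius $r$, $\mathbf 1_A$ for the characteristic function of $A$, $\cH^1$ for the length measure, $\nu$ for the outer normal, and $\log^+\coloneqq\max\{\log,0\}$. The bracket $\langle\cdot,\cdot\rangle_{\partial\Om}$ pairs $H^{-1/2}(\partial\Om)$ with $H^{1/2}(\partial\Om)$. The exterior of the crystal is $D\coloneqq\R^2\setminus\overline\Om$. The assumptions of Theorem~\ref{main} are in force from now on, and constants $C$ do not depend on $n$.

\section{The renormalized energy}\label{sec2}

Let $\mu^n$ be as in \eqref{emp} and set $u^n\coloneqq\frac1n\sum_iu_{a_i}$. In this section $\psi$ is any Lipschitz function on $\R^2$ with compact support. Green's formula for $\phi_a$ and the weak form of \eqref{wa} add up to
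\begin{equation}\label{ua}
\int_\Om\nabla u_a\cdot\nabla\psi\,\de x=\langle\tfrac1nf^n,\psi\rangle_{\partial\Om}-2\pi\psi(a).
\end{equation}

We first remove the boundary term. The trace operator $H^1(D)\to H^{1/2}(\partial\Om)$ is bounded, so the Riesz representation theorem gives $v^n\in H^1(D)$ such that
\begin{equation}\label{vn}
\int_D(\nabla v^n\cdot\nabla\varphi+v^n\varphi)\,\de x=\langle\tfrac1nf^n,\varphi\rangle_{\partial\Om}\qquad\text{for all $\varphi\in H^1(D)$.}
\end{equation}
This does not require $D$ to be connected. Since $\frac1nf^n$ converges strongly, $v^n$ converges strongly in $H^1(D)$ to some $v$. We define, almost everywhere in $\R^2$,
\[
X^n\coloneqq
\begin{cases}
\nabla u^n&\text{in $\Om$,}\\
-\nabla v^n&\text{in $D$.}
\end{cases}
\]
By \eqref{ua} and \eqref{vn},
\begin{equation}\label{divX}
\int_{\R^2}X^n\cdot\nabla\psi\,\de x=\int_Dv^n\psi\,\de x-2\pi\int\psi\,\de\mu^n.
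\end{equation}

Next we remove the singularities. For an arbitrary $r>0$, let
\[
\eta_r(x)\coloneqq\frac1n\sum_{i=1}^n\log^+\frac r{|x-a_i|},\qquad
X^n_r\coloneqq X^n+\nabla\eta_r=X^n-\frac1n\sum_{i=1}^n\mathbf 1_{B_r(a_i)}\nabla\phi_{a_i}.
\]
Then $X_r^n\in L^2(\R^2;\R^2)$, and the triangle inequality and polar coordinates give
\begin{equation}\label{small}
\norma{\eta_r}_{L^2(\R^2)}\le2r,\qquad\norma{X^n_r-X^n}_{L^1(\R^2)}\le2\pi r.
\end{equation}
Let $\mu^n_r$ be the probability measure obtained from $\mu^n$ by spreading each atom uniformly over $\partial B_r(a_i)$. Integration along rays shows that
\[
\int_{B_r(a)}\nabla\phi_a\cdot\nabla\psi\,\de x=\frac1r\int_{\partial B_r(a)}\psi\,\de\cH^1-2\pi\psi(a),
\]
so that \eqref{divX} becomes
\begin{equation}\label{divXr}
\int_{\R^2}X^n_r\cdot\nabla\psi\,\de x=\int_Dv^n\psi\,\de x-2\pi\int\psi\,\de\mu^n_r.
\end{equation}

Finally, we claim that
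\begin{equation}\label{rewrite}
\cF^n(\mu^n)+\frac12\int_D|\nabla v^n|^2\,\de x=\lim_{r\to0}\Big(\frac12\int_{\R^2}|X^n_r|^2\,\de x+\frac\pi n\log r\Big).
\end{equation}
For $r<\min_id(a_i)$ we have $X^n_r=-\nabla v^n$ in $D$, while $X_r^n=\frac1n\sum_iY_{i,r}$ in $\Om$, where $Y_{i,r}\coloneqq\nabla w_{a_i}+\mathbf 1_{\Om\setminus B_r(a_i)}\nabla\phi_{a_i}$. On the annulus $\{r<|x-a_i|<d(a_i)\}$ the integral of $|\nabla\phi_{a_i}|^2$ is $2\pi\log(d(a_i)/r)$. That of $\nabla\phi_{a_i}\cdot\nabla w_{a_i}$ vanishes, because the harmonic function $w_{a_i}$ has no flux through the circles that make up the annulus. Hence
\[
\frac12\int_\Om|Y_{i,r}|^2\,\de x=\Eself(a_i)-\pi\log r.
\]
For $i\ne j$, dominated convergence gives $\int_\Om Y_{i,r}\cdot Y_{j,r}\,\de x\to\Eint(a_i,a_j)$ as $r\to0$. Indeed, $|\nabla w_{a_i}|+|\nabla\phi_{a_i}|$ is integrable near $a_i$, bounded near $a_j$, and square integrable away from $a_i$, and the same holds with $i$ and $j$ exchanged. Expanding $|\sum_iY_{i,r}|^2$ proves \eqref{rewrite}.

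\section{Auxiliary lemmas}\label{sec3}

The first lemma bounds the limit in \eqref{rewrite} from below by the value at any fixed radius, up to a small error. It assumes nothing about the distances of the points from one another or from $\partial\Om$.

\begin{lemma}\label{smear}
For every $\mu^n$ as in \eqref{emp} and every $\e>0$,
\begin{equation}\label{lower}
\cF^n(\mu^n)\ge\frac12\int_{\R^2}|X^n_\e|^2\,\de x-\frac12\int_D|\nabla v^n|^2\,\de x+\frac\pi n\log\e-2\e\norma{v^n}_{L^2(D)}.
\end{equation}
In particular, $\cF^n\ge-C$ on $\cP(\overline\Om)$.
\end{lemma}

\begin{proof}
For $0<r<\e$, the function
\[
\zeta(x)\coloneqq\eta_\e(x)-\eta_r(x)=\frac1n\sum_{i=1}^n\min\Big\{\log^+\frac\e{|x-a_i|},\,\log\frac\e r\Big\}
\]
is Lipschitz and has compact support. It satisfies $0\le\zeta\le\eta_\e$, and $\zeta\ge\frac1n\log(\e/r)$ on the support of $\mu_r^n$. Since $X^n_\e-X^n_r=\nabla\zeta$, we may use \eqref{divXr} at both radii with $\psi=\zeta$, and then \eqref{small}, to get
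\begin{align*}
\frac12\int_{\R^2}\big(|X^n_\e|^2-|X^n_r|^2\big)\,\de x
&=\frac12\int_{\R^2}(X^n_\e+X^n_r)\cdot\nabla\zeta\,\de x\\
&=\int_Dv^n\zeta\,\de x-\pi\int\zeta\,\de\mu^n_\e-\pi\int\zeta\,\de\mu^n_r\\
&\le2\e\norma{v^n}_{L^2(D)}-\frac\pi n\log\frac\e r.
\end{align*}
Letting $r\to0$ and recalling \eqref{rewrite}, we obtain \eqref{lower}. The last assertion follows by taking $\e=1$, because $v^n$ is bounded in $H^1(D)$.
\end{proof}

The second lemma reduces the upper bound to smooth densities supported inside $\Om$.

\begin{lemma}\label{density}
Let $\mu\in\cP(\overline\Om)\cap H^{-1}(B)$. Then \eqref{U} has a solution $U\in H^1(\Om)$. Moreover, for small $t>0$ there are probability densities $\rho_t\in C_c^\infty(\Om)$ such that $\rho_t\wsto\mu$ and $\cF^\infty(\rho_t)\to\cF^\infty(\mu)$ as $t\to0$.
\end{lemma}

\begin{proof}
Cover $\overline\Om$ by finitely many open sets $V_j\subset B$, each associated with a disk $A_j$ such that
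\[
(\overline\Om\cap V_j)+tA_j\subset\Om\qquad\text{for all small $t>0$.}
\]
Near an interior point any disk will do. Near a boundary point, where in suitable coordinates $\Om$ is the region above the graph of an $L$-Lipschitz function, take a disk in the cone $\{z_2>L|z_1|\}$. Choose nonnegative $\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_j=1$ on $\overline\Om$, and probability densities $\theta_j\in C_c^\infty(A_j)$. Set
\[
\rho_t\coloneqq\sum_j(\chi_j\mu)*\theta_{j,t},\qquad\theta_{j,t}(x)\coloneqq t^{-2}\theta_j(x/t).
\]
For small $t$ this is a probability density in $C_c^\infty(\Om)$, and $\rho_t\wsto\mu$. Each $\chi_j\mu$ belongs to $H^{-1}(\R^2)$, and convolution with $\theta_{j,t}$ is a Fourier multiplier that is bounded by $1$ and tends pointwise to $1$. Therefore $\rho_t\to\mu$ strongly in $H^{-1}(\R^2)$.

Since $\langle f,1\rangle_{\partial\Om}=2\pi$, the Neumann problem $\Delta U_t=2\pi\rho_t$, $\partial_\nu U_t=f$ has a solution $U_t\in H^1(\Om)$ with zero average. Let $W\coloneqq U_t-U_s$, and let $T\colon H^1(\Om)\to H^1(\R^2)$ be a bounded extension operator. By the Poincar\'e inequality,
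\[
\int_\Om|\nabla W|^2\,\de x=-2\pi\int_{\R^2}(\rho_t-\rho_s)\,TW\,\de x\le C\norma{\rho_t-\rho_s}_{H^{-1}(\R^2)}\norma{\nabla W}_{L^2(\Om)}.
\]
Thus $U_t$ converges strongly in $H^1(\Om)$ as $t\to0$. Its limit solves \eqref{U}, and the energies converge.
\end{proof}

\section{Proofs of the main results}\label{sec4}

\begin{proposition}[$\Gamma$-liminf inequality]\label{liminf}
If $\mu^n\wsto\mu$ in $\cP(\overline\Om)$, then
\[
\liminf_{n\to\infty}\cF^n(\mu^n)\ge\cF^\infty(\mu).
\]
\end{proposition}

\begin{proof}
We may pass to a subsequence along which $\cF^n(\mu^n)$ tends to the lower limit, and assume that it is bounded above. Take $\e=1/n$ in \eqref{lower}, so that the last two terms tend to zero. The fields $X^n_{1/n}$ are then bounded in $L^2(\R^2;\R^2)$, and a further subsequence converges weakly to some $X$. By \eqref{small}, $X^n_{1/n}-X^n\to0$ in $L^1$. Hence $X=-\nabla v$ in $D$, and \eqref{lower} together with the strong convergence of $v^n$ gives
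\begin{equation}\label{lsc}
\lim_{n\to\infty}\cF^n(\mu^n)\ge\frac12\int_{\R^2}|X|^2\,\de x-\frac12\int_D|\nabla v|^2\,\de x=\frac12\int_\Om|X|^2\,\de x.
\end{equation}
The same $L^1$ convergence and \eqref{ua} give, for all $\psi\in C_c^\infty(\R^2)$,
\[
\int_\Om X\cdot\nabla\psi\,\de x=\lim_{n\to\infty}\int_\Om\nabla u^n\cdot\nabla\psi\,\de x=\langle f,\psi\rangle_{\partial\Om}-2\pi\int_{\overline\Om}\psi\,\de\mu.
\]
This shows that $|\int\psi\,\de\mu|\le C\norma{\psi}_{H^1(\Om)}$, so $\mu\in H^{-1}(B)$. Comparing with \eqref{U}, we also see that $X-\nabla U$ is orthogonal in $L^2(\Om;\R^2)$ to every $\nabla\psi$, and by density to $\nabla U$. Therefore $\norma{X}_{L^2(\Om)}\ge\norma{\nabla U}_{L^2(\Om)}$, and \eqref{lsc} concludes the proof.
\end{proof}

\begin{proposition}[$\Gamma$-limsup inequality]\label{limsup}
For every $\mu\in\cP(\overline\Om)$ there are $\mu^n\in\cP(\overline\Om)$ such that $\mu^n\wsto\mu$ and
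\[
\limsup_{n\to\infty}\cF^n(\mu^n)\le\cF^\infty(\mu).
\]
\end{proposition}

\begin{proof}
Fix a sequence $(\psi_k)_{k\ge1}$ that is dense in the unit ball of $C(\overline\Om)$. The weak-* topology of $\cP(\overline\Om)$ is induced by the distance
\[
\dist_*(\sigma,\sigma')\coloneqq\sum_{k\ge1}2^{-k}\Big|\int\psi_k\,\de(\sigma-\sigma')\Big|.
\]

\textbf{\emph{Step 1}.} Suppose that $\mu$ has a density $\rho\in C_c^\infty(\Om)$, with support $K$. The Neumann data in \eqref{wa} depend continuously on $a\in K$ and are bounded in $H^{-1/2}(\partial\Om)$, uniformly in $a\in K$ and $n$. Hence $w_a\in H^1(\Om)$ and $\Eself(a)$ depend continuously on $a\in K$, and
\[
\norma{w_a}_{H^1(\Om)}+|\Eself(a)|\le C\qquad\text{for all $a\in K$.}
\]
As $\int|x-a|^{-1}\rho(a)\,\de a$ is bounded in $x$, the function $x\mapsto\int|\nabla u_a(x)|\,\de\mu(a)$ belongs to $L^2(\Om)$. Thus $U^n\coloneqq\int u_a\,\de\mu(a)$ belongs to $H^1(\Om)$, and Fubini's theorem gives
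\[
\iint\Eint(a,b)\,\de\mu(a)\,\de\mu(b)=\int_\Om|\nabla U^n|^2\,\de x.
\]
Integrating \eqref{ua} with respect to $\mu$ shows that $U^n$ solves \eqref{U} with $\frac1nf^n$ in place of $f$. Consequently $\nabla U^n\to\nabla U$ strongly in $L^2(\Om;\R^2)$.

Now draw $a_1,\dots,a_n$ independently with law $\mu$. They are almost surely distinct, and their empirical measure $\hat\mu^n$ has expected energy
\[
m_n\coloneqq\mathbb E\,\cF^n(\hat\mu^n)=\frac1n\int\Eself\,\de\mu+\frac{n-1}{2n}\int_\Om|\nabla U^n|^2\,\de x\longrightarrow\cF^\infty(\mu).
\]
Each $\int\psi_k\,\de(\hat\mu^n-\mu)$ has mean zero and variance at most $1/n$, so $\mathbb E\dist_*(\hat\mu^n,\mu)\le n^{-1/2}$. An integrable random variable is at most its mean with positive probability. Hence there is a realization $\mu^n$ of the form \eqref{emp} with
\[
\cF^n(\mu^n)+n^{1/4}\dist_*(\mu^n,\mu)\le m_n+n^{-1/4}.
\]
This gives $\limsup_n\cF^n(\mu^n)\le\cF^\infty(\mu)$. Since $\cF^n\ge-C$ by Lemma~\ref{smear}, it also gives $\dist_*(\mu^n,\mu)\to0$.

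\textbf{\emph{Step 2}.} If $\mu\in H^{-1}(B)$, apply Step 1 to the densities $\rho_t$ of Lemma~\ref{density} and take a diagonal sequence with respect to $\dist_*$. Otherwise $\cF^\infty(\mu)=+\infty$ and the constant sequence will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the metrizable space $\cP(\overline\Om)$, Propositions~\ref{liminf} and~\ref{limsup} are the two conditions that define $\Gamma$-convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
On a compact metric space, $\Gamma$-convergence implies that the infima converge to the minimum of the limit functional, and that every cluster point of a sequence of almost minimizers is a minimizer \cite[Chapter~7]{DM}. It remains to check uniqueness. The functional $\cF^\infty$ is finite exactly on the nonempty convex set $\cP(\overline\Om)\cap H^{-1}(B)$. On this set the map $\mu\mapsto\nabla U$ is affine and injective by \eqref{U}, so $\cF^\infty$ is strictly convex.
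\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The measure $\frac1{2\pi}f\,\cH^1|_{\partial\Om}$ is a probability measure, and it lies in $H^{-1}(B)$ by the trace theorem. For this measure the right-hand side of \eqref{U} vanishes, so its energy is zero. As $\cF^\infty\ge0$, it is the minimizer.
\end{proof}

\end{document}
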